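\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\rmd}{{\rm d}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmi}{{\rm i}}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[The elliptic billiard under the curvature flow]
{The elliptic billiard under the curvature flow: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When an ellipse starts to move by its curvature, its billiard loses every
resonant convex caustic, acquires transverse homoclinic points and positive
topological entropy, and ceases to be integrable. Damasceno, Dias Carneiro,
and Ram\'{\i}rez-Ros proved this by studying the poles of certain elliptic
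functions. We give a short proof with no elliptic functions. The caustics
break up because real squares cannot cancel one another, and the separatrices
split because $\sech^2$ has a positive Fourier transform.
\end{abstract}

\maketitle

\section{Introduction}

Under the \emph{curvature flow}, each point of a plane curve travels along the
inward normal with speed equal to the curvature. M.~Gage and
R.~Hamilton~\cite{GH} showed that a convex curve remains convex and becomes
round as it collapses. One might therefore expect the flow to simplify the
billiard dynamics inside the curve.

Ellipses show that this is not so. Their billiards are integrable and have
zero topological entropy. Every smaller confocal ellipse is a \emph{caustic}:
tangency to it is preserved by the reflections. The caustic is
\emph{resonant} if all its tangent trajectories close up. The major axis is a
hyperbolic two-periodic orbit, and its stable and unstable curves coincide
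along four \emph{separatrices}, made of the trajectories through the foci.
See~\cite{Tab}. J.~Damasceno, M.~J.~Dias Carneiro, and
R.~Ram\'{\i}rez-Ros~\cite[Theorem~1.1]{DDR} proved that none of this survives.

\begin{theorem}\label{thm:Main}
Let $Q_\epsilon$ be the curve obtained from a noncircular ellipse $Q_0$ after
a time $\epsilon$ of the curvature flow. Each resonant convex caustic of $Q_0$
breaks up for all small enough $\epsilon>0$. Moreover, for all small enough
$\epsilon>0$, the four separatrices split with transverse intersections, and
the billiard map of $Q_\epsilon$ has positive topological entropy and no
nonconstant real analytic first integral.
\end{theorem}

The meaning of break-up is recalled in Definition~\ref{def:Breakup}. As
in~\cite{DDR}, the bound on $\epsilon$ in the first claim may depend on the
caustic.

Our purpose is to give a simpler proof. The first step is the standard
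reduction to Melnikov potentials~\cite{DR96,DR97,PR}, whose short proof we
include. The potentials turn out to be sums of $(a^2-c^2\xi_j^2)^{-2}$, where
$a$ is the major semi-axis, $c$ is the semi-focal distance, and $a\xi_j$ is
the abscissa of the $j$-th impact.

The second step is to show that these sums are not constant, and that the
homoclinic one has a nondegenerate critical point. In~\cite{DDR} this is done
by linearizing the motion with Jacobian elliptic functions, locating the
complex poles of the summands through addition formulas, finding which poles
overlap according to the parity of the period, and comparing Laurent
coefficients. We replace all this by two observations.
\begin{itemize}
\item
A subharmonic potential is, up to a factor, a sum of squares of algebraic
functions of $\xi_0$. These functions are real near $\xi_0=a/c$, the position
of a directrix, and one of them blows up there. So the sum is not constant,
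whatever the other terms do.
\item
The homoclinic potential telescopes to a periodic sum of translates of
$\sech^2$. Its Fourier coefficients are positive, so it has a nondegenerate
maximum.
\end{itemize}

The idea of detecting nonconstancy through a singularity outside the physical
range is borrowed from A.~Delshams and R.~Ram\'{\i}rez-Ros~\cite{DR96}. It was
applied to convex caustics in~\cite{PR,DDR} and to confocal hyperbolas
in~\cite{DDS}, always by means of elliptic functions. Our singularity is the
one found in~\cite{DDR}. What seems to be new is that a sign argument excludes
cancellations, so there is no need to integrate the billiard. The facts that
we use about periodic sums of $\sech^2$ are familiar from the theory of
cnoidal waves, see G.~Whitham~\cite{Whi} and J.~Boyd~\cite{Boyd}.

We also recover all the critical points of the homoclinic potential, although
the theorem does not require it. We do not treat two further complements given
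in~\cite{DDR}: the list of critical points of the subharmonic potentials, and
their limit at the separatrices.

The paper is arranged as follows. Section~\ref{sec:Ellipse} collects a few
formulas for the unperturbed billiard, and Section~\ref{sec:Flow} gives the
rate at which the flow shortens a chord. The two steps of the proof occupy
Sections~\ref{sec:Melnikov} and~\ref{sec:Computations}.

\section{The billiard map of an ellipse}\label{sec:Ellipse}

Let $q(\varphi)$ be a $2\pi$-periodic counterclockwise parameterization of a
smooth convex curve of positive curvature. A particle that leaves $q(\varphi)$
with unit velocity $p$ has \emph{momentum} $r=\langle p,q'(\varphi)\rangle$.
The billiard map $F(\varphi,r)=(\varphi_1,r_1)$ acts on the cylinder
$|r|<|q'(\varphi)|$ and is determined by
\begin{equation}\label{eq:Generating}
r=-\partial_1\ell(\varphi,\varphi_1),\qquad
r_1=\partial_2\ell(\varphi,\varphi_1),\qquad
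\ell(\varphi,\varphi_1)=|q(\varphi_1)-q(\varphi)|.
\end{equation}
It preserves $\rmd\varphi\wedge\rmd r$ and satisfies the twist condition
$\partial\varphi_1/\partial r<0$. A point is \emph{$(m,n)$-periodic} if
$F^n(\varphi,r)=(\varphi+2\pi m,r)$ in the universal cover.

Let $F_0$ be the billiard map of the ellipse $Q_0$ parameterized by
\[
q_0(\varphi)=(a\cos\varphi,b\sin\varphi),\qquad 0<b<a,\qquad c=\sqrt{a^2-b^2}.
\]
The vector $\nu(\varphi)=(b\cos\varphi,a\sin\varphi)$ is an outward normal, and
\[
|\nu(\varphi)|^2=|q_0'(\varphi)|^2=f(\cos\varphi),\qquad
f(\xi):=a^2-c^2\xi^2.
\]
Given a trajectory with impacts $q_0(\varphi_j)$, we write
$\xi_j=\cos\varphi_j$ and $\nu_j=\nu(\varphi_j)$. We denote by $p_j$ the unit
velocity after the $j$-th impact, and by $u_j$ its first component. The two
lemmas of this section are classical.

\begin{lemma}\label{lem:Rational}
There is a number $\lambda>0$ such that
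$-\langle p_j,\nu_j\rangle=\langle p_j,\nu_{j+1}\rangle=\lambda$ for all $j$.
Besides,
\begin{equation}\label{eq:Recurrence}
\xi_{j+1}=\xi_j+\frac{2b\lambda u_j}{f(u_j)},\qquad
u_{j+1}=u_j-\frac{2b\lambda\xi_{j+1}}{f(\xi_{j+1})}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\langle q_0(\varphi),\nu(\psi)\rangle=ab\cos(\varphi-\psi)$, the chord
$q_0(\varphi_{j+1})-q_0(\varphi_j)$ is orthogonal to $\nu_j+\nu_{j+1}$. A
reflection reverses the normal component of the velocity, so the first claim
follows. The point $q_0(\varphi_j)+tp_j$ satisfies $b^2x^2+a^2y^2=a^2b^2$ if
and only if $f(u_j)t^2=2ab\lambda t$, which gives $\xi_{j+1}$. The reflection
law $p_{j+1}=p_j-2\lambda\nu_{j+1}/f(\xi_{j+1})$ gives $u_{j+1}$.
\end{proof}

The number $\lambda$ is Joachimsthal's first integral. Decomposing the
velocity in the orthogonal basis $q_0',\nu$, we get
\begin{equation}\label{eq:Velocity}
f(\cos\varphi)\,p=r\,q_0'(\varphi)-\lambda\,\nu(\varphi),\qquad
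r^2=f(\cos\varphi)-\lambda^2.
\end{equation}
The convex caustics are the confocal ellipses $C_\lambda$ with squared
semi-axes $a^2-\lambda^2$ and $b^2-\lambda^2$, for $0<\lambda<b$. The
counterclockwise trajectories tangent to $C_\lambda$ form the invariant circle
\[
\Upsilon_\lambda=\big\{r=\sqrt{f(\cos\varphi)-\lambda^2}\big\},
\]
whose orientation is preserved by $F_0$, see~\cite{PR,Tab}. The clockwise ones
are their time reversals. We call $C_\lambda$ \emph{$(m,n)$-resonant} when all
points of $\Upsilon_\lambda$ are $(m,n)$-periodic.

The level $\lambda=b$ is $r=\pm c\sin\varphi$. It consists of the two-periodic
points $P=(0,0)$ and $P'=(\pi,0)$ and of the four separatrices, which are
permuted transitively by the symmetries of the ellipse. We work with
\[
\Sigma=\{r=c\sin\varphi,\ 0<\varphi<\pi\},
\]
the set of shots from the upper half of $Q_0$ towards the focus $(-c,0)$. We
parameterize it by $s\in\Rset$, where $\cos\varphi=\tanh s$, and we define
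$h>0$ by $\tanh(h/2)=c/a$.

\begin{lemma}\label{lem:Foci}
The trajectory that starts at the point of $\Sigma$ with parameter $s$
satisfies $\xi_j=(-1)^j\tanh(s+jh)$ for all $j\in\Zset$.
\end{lemma}

\begin{proof}
A point of $Q_0$ with abscissa $a\xi=a\tanh s$ lies at distance $a+c\xi$ from
$(-c,0)$. So the unit vector from this focus towards the point has first
component $(a\xi+c)/(a+c\xi)=\tanh(s+h/2)$. The two ends of a chord through
the focus give opposite vectors, hence the other end has abscissa
$a\tanh(-s-h)$. Consecutive chords pass through different foci, so the claim
follows by central symmetry and induction.
\end{proof}

Thus $F_0^2$ multiplies $\tan(\varphi/2)=\rme^{-s}$ by $\rme^{-2h}$ on
$\Sigma$. As it preserves area, the orbit $\{P,P'\}$ is hyperbolic.

\section{Chords under the curvature flow}\label{sec:Flow}

Let $\kappa$ be the curvature and $N$ the inward unit normal. By~\cite{GH},
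the equation $\partial_\epsilon q_\epsilon=\kappa N$ has a unique solution
starting at $q_0$. It is smooth in $(\varphi,\epsilon)$ for small
$\epsilon\ge0$, and it parameterizes curves $Q_\epsilon$ of positive
curvature. Let $F_\epsilon$ and $\ell_\epsilon$ be their billiard maps and
chord lengths. By uniqueness, $q_\epsilon$ keeps both axial symmetries of
$q_0$. Hence $\{P,P'\}$ is still a two-periodic orbit of $F_\epsilon$, and it
is hyperbolic when $\epsilon$ is small.

\begin{lemma}\label{lem:Chord}
Along any trajectory inside $Q_0$,
\[
\partial_\epsilon\ell_\epsilon(\varphi_j,\varphi_{j+1})\big|_{\epsilon=0}
=-ab\lambda\big(f(\xi_j)^{-2}+f(\xi_{j+1})^{-2}\big).
\]
\end{lemma}

\begin{proof}
On the ellipse, $\kappa=abf^{-3/2}$ and $N=-f^{-1/2}\nu$. The derivative is
therefore $-ab\langle p_j,f(\xi_{j+1})^{-2}\nu_{j+1}-f(\xi_j)^{-2}\nu_j\rangle$,
and Lemma~\ref{lem:Rational} applies.
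\end{proof}

\section{Subharmonic and homoclinic potentials}\label{sec:Melnikov}

\begin{definition}\label{def:Breakup}
An $(m,n)$-resonant caustic $C_\lambda$ \emph{breaks up} if $\Upsilon_\lambda$
has a neighborhood that, for all small enough $\epsilon>0$, contains no
noncontractible closed curve of $(m,n)$-periodic points of $F_\epsilon$.
\end{definition}

In that case $Q_\epsilon$ has no $(m,n)$-resonant convex caustic close to
$C_\lambda$, because its tangent lines would form such a curve.

\begin{definition}
The \emph{subharmonic potential} of an $(m,n)$-resonant caustic $C_\lambda$
and the \emph{homoclinic potential} are, respectively,
\[
\tilde L(\varphi)=-2ab\lambda\sum_{j=0}^{n-1}\frac1{f(\xi_j)^2},\qquad
\hat L(s)=2ab^2\sum_{j\in\Zset}\left(\frac1{b^4}-\frac1{f(\xi_j)^2}\right).
\]
The first sum runs along the orbit in $\Upsilon_\lambda$ with
$\varphi_0=\varphi$, and the second one along the orbit of
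Lemma~\ref{lem:Foci}.
\end{definition}

The series converges geometrically, since $f(\pm1)=b^2$. The next criterion is
the usual Melnikov one. It is due to~\cite{PR} for caustics, and we follow the
argument given there. For separatrices, see~\cite{DR96,DR97}.

\begin{pro}\label{pro:Melnikov}
The potentials have the following properties:
\begin{enumerate}
\item If $\tilde L$ is not constant, then $C_\lambda$ breaks up;
\item If $\hat L$ has a nondegenerate critical point and $\epsilon>0$ is small
enough, then the stable and unstable curves of the orbit $\{P,P'\}$ of
$F_\epsilon$ cross transversely near the corresponding point of $\Sigma$.
\end{enumerate}
\end{pro}

\begin{proof}
In each case we construct a polygon inscribed in $Q_\epsilon$, with vertices
$\varphi_j=\varphi_j(\varphi,\epsilon)$, that obeys the reflection law except
perhaps at $\varphi_0=\varphi$. It reaches that vertex with momentum
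$r^-_\epsilon(\varphi)$ and leaves it with momentum $r^+_\epsilon(\varphi)$.

In the first case, use along $\Upsilon_\lambda$ the frame formed by the
tangent vector $(1,\ast)$ and the vector $(0,1)$. The matrix of $\rmd F_0$ is
upper triangular, with positive diagonal and, by the twist condition, negative
upper right entry. Products of such matrices have the same form, so
$\partial\varphi_n/\partial r<0$ on $\Upsilon_\lambda$. By the implicit
function theorem, the equation $\varphi_n=\varphi+2\pi m$ for the
$F_\epsilon$-orbit of $(\varphi,r)$ has a unique solution
$r=r^+_\epsilon(\varphi)$ in a fixed neighborhood of $\Upsilon_\lambda$, and
it is smooth in $(\varphi,\epsilon)$. Let $W_\epsilon(\varphi)$ be the
perimeter of the resulting $n$-gon.

In the second case, restrict $\varphi$ to a compact interval of $(0,\pi)$
around the critical point. By the stable manifold theorem with parameters, the
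stable and unstable curves contain graphs $r=r^+_\epsilon(\varphi)$ and
$r=r^-_\epsilon(\varphi)$, respectively, which are smooth in
$(\varphi,\epsilon)$ and lie in $\Sigma$ for $\epsilon=0$. Join the forward
orbit of $(\varphi,r^+_\epsilon)$ to the backward orbit of
$(\varphi,r^-_\epsilon)$, and set
\[
W_\epsilon(\varphi)=\sum_{j\in\Zset}
\big(\ell_\epsilon(\varphi_j,\varphi_{j+1})-\ell_\epsilon(0,\pi)\big).
\]
As $|j|\to\infty$, the chords tend to the major axis and the derivatives of
$\varphi_j$ tend to zero, all at a geometric rate. So we may differentiate
term by term.

When we differentiate $W_\epsilon$, in either case, the derivative of
$\varphi_j$ is multiplied by
$\partial_2\ell_\epsilon(\varphi_{j-1},\varphi_j)+
\partial_1\ell_\epsilon(\varphi_j,\varphi_{j+1})$.
By~\eqref{eq:Generating}, this factor vanishes wherever the reflection law
holds. Since $\varphi_0=\varphi$ does not depend on $\epsilon$,
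Lemma~\ref{lem:Chord} gives
\[
\partial_\varphi W_\epsilon=r^-_\epsilon-r^+_\epsilon,\qquad
\partial_\epsilon W_\epsilon\big|_{\epsilon=0}=L,
\]
where $L$ is the relevant potential, as a function of $\varphi$. Moreover
$r^-_0=r^+_0$, so $(r^-_\epsilon-r^+_\epsilon)/\epsilon\to L'$ in the
$C^1$-norm as $\epsilon\to0^+$.

A noncontractible curve of $(m,n)$-periodic points near $\Upsilon_\lambda$
meets every vertical line, so it forces $r^-_\epsilon\equiv r^+_\epsilon$.
This is impossible for small $\epsilon>0$ if $L'\not\equiv0$. In the second
case, a simple zero of $L'$ yields a nearby simple zero of
$r^-_\epsilon-r^+_\epsilon$, which is a transverse crossing.
\end{proof}

\section{Computations with elementary functions}\label{sec:Computations}

\begin{pro}\label{pro:Subharmonic}
No subharmonic potential is constant.
\end{pro}

\begin{proof}
Take $0<\varphi<\pi$, use $\xi=\cos\varphi$ as the variable, and set
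\[
D(\xi)=(1-\xi^2)\big(f(\xi)-\lambda^2\big).
\]
Since $\lambda<b$, this polynomial is positive on $(-1,1)$ and has a simple
root at $\xi=1$, so $\sqrt D$ is not rational. Hence the functions
$A+B\sqrt D$, where $A$ and $B$ are rational in $\xi$ with \emph{real}
coefficients, form a field, and each of them determines $A$ and $B$.

This field contains $\xi_0=\xi$ and, by~\eqref{eq:Velocity}, also
$u_0=-(b\lambda\xi+a\sqrt D)/f(\xi)$. By~\eqref{eq:Recurrence} it contains
every $\xi_j$, so we can write $1/f(\xi_j)=A_j+B_j\sqrt D$. Suppose that
$\sum_{j=0}^{n-1}f(\xi_j)^{-2}$ equals a constant $M$. Comparing rational
parts, we get
\[
\frac1{f(\xi)^2}+\sum_{j=1}^{n-1}\big(A_j(\xi)^2+D(\xi)B_j(\xi)^2\big)=M.
\]
Being an identity between rational functions, this holds for all but finitely
many real $\xi$. But
\[
f(a/c)=0,\qquad D(a/c)=b^2\lambda^2/c^2>0.
\]
As $\xi\to a/c$, the first term tends to $+\infty$ and the others are
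nonnegative. This is a contradiction.
\end{proof}

\begin{pro}\label{pro:Homoclinic}
Let $S(s)=\sum_{j\in\Zset}\sech^2(s+jh)$. Then $S'(0)=0$, $S''(0)<0$, and
\[
\hat L(s+h/2)=\text{\rm constant}+\frac{c^2}{ab^2}\,S(s).
\]
In particular, $h/2$ is a nondegenerate critical point of $\hat L$.
\end{pro}

\begin{proof}
Set $T_j=\tanh(s+jh)$ and $\sigma_j=1-T_j^2$, so that $S=\sum_j\sigma_j$. For
$k\ge1$, the addition formula $1-T_jT_{j+k}=\coth(kh)(T_{j+k}-T_j)$ can be
rewritten as
\[
(T_{j+k}-T_j)^2=2\coth(kh)(T_{j+k}-T_j)-\sigma_j-\sigma_{j+k}.
\]
The series $\sum_j(T_{j+k}-T_j)$ telescopes to $2k$. Therefore,
\begin{equation}\label{eq:Telescope}
\sum_{j\in\Zset}(T_{j+k}-T_j)^2=4k\coth(kh)-2S(s).
\end{equation}
On the orbit with parameter $s+h/2$ we have $\xi_j=\pm z$, where
$z=\tanh(s+jh+h/2)$. Thus
\[
d_j:=T_{j+1}-T_j=\frac{az+c}{a+cz}-\frac{az-c}{a-cz}
=\frac{2a}{c}\left(1-\frac{b^2}{f(\xi_j)}\right),
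\]
and so
\[
\hat L(s+h/2)=\frac{2a}{b^2}\sum_{j\in\Zset}
\left(1-\Big(1-\frac{cd_j}{2a}\Big)^2\right)
=\frac{4c}{b^2}-\frac{c^2}{2ab^2}\sum_{j\in\Zset}d_j^2.
\]
The formula for $\hat L$ now follows from~\eqref{eq:Telescope} with $k=1$.

The function $S$ is smooth, even, and $h$-periodic. Its Fourier coefficient at
the frequency $\omega_k=2\pi k/h\ne0$ is
\[
S_k=\frac1h\int_{\Rset}\rme^{-\rmi\omega_ks}\sech^2s\,\rmd s
=\frac{\pi\omega_k}{h\sinh(\pi\omega_k/2)}>0.
\]
(The change $2t=1+\tanh s$ turns this standard integral into a beta integral,
equal to $2|\Gamma(1+\rmi\omega_k/2)|^2$.) Hence $S'(0)=0$ and
$S''(0)=-\sum_k\omega_k^2S_k<0$.
\end{proof}

To conclude, we recall two textbook facts about a saddle fixed point of a
surface diffeomorphism~\cite[\S6.2 and \S6.5]{KH}. By the \emph{inclination
lemma}, the forward iterates of an arc that crosses the stable curve
transversely contain subarcs that converge, in the $C^1$ sense, to any given
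compact arc of the unstable curve. By the \emph{Smale--Birkhoff theorem}, a
transverse homoclinic point produces a horseshoe for some iterate, and hence
positive topological entropy.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
By Propositions~\ref{pro:Melnikov}, \ref{pro:Subharmonic},
and~\ref{pro:Homoclinic}, every resonant convex caustic breaks up and $\Sigma$
splits with a transverse intersection. By symmetry, so do the other three
separatrices.

Consequently, the unstable curve of each of the saddles $P$ and $P'$ of
$F_\epsilon^2$ crosses the stable curve of the other one transversely. The
inclination lemma gives a transverse homoclinic point of $P$, so $F_\epsilon$
has positive topological entropy.

Nonintegrability follows by a classical argument, compare~\cite{Cus}. Let $H$
be a first integral, analytic for some analytic structure on the phase
cylinder, such as that of the space of oriented lines. By continuity, $H=H(P)$
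on the unstable curve of $P$. A short arc of this curve through the homoclinic
point has pairwise disjoint iterates, which accumulate on a local unstable arc
$J$ by the inclination lemma. In an analytic chart, any short segment that
crosses $J$ transversely thus contains a convergent sequence of distinct zeros
of $H-H(P)$, so $H=H(P)$ on it. These segments cover an open set, and
therefore $H$ is constant.
\end{proof}

Finally, identity~\eqref{eq:Telescope} also shows that
Proposition~\ref{pro:Melnikov} applies at every critical point of $\hat L$.
This was proved in~\cite{DDR} by counting the zeros of an elliptic function.
We use instead the cnoidal wave equation for $S$, as in~\cite{Whi}.

\begin{pro}
The critical points of $\hat L$ are the integer multiples of $h/2$, and none
of them is degenerate.
\end{pro}

\begin{proof}
It is enough to prove this for $S$. We have
$(T_{j+k}-T_j)^2=\sinh^2(kh)\,\sigma_j\sigma_{j+k}$.
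Dividing~\eqref{eq:Telescope} by $\sinh^2(kh)$ and summing over $k\ge1$, we
see that $S^2-\sum_j\sigma_j^2$ is an affine function of $S$. Since
$\sigma_j''=4\sigma_j-6\sigma_j^2$, there are constants $\alpha$ and $\beta$
such that
\[
S''=-6S^2+\alpha S+\beta.
\]
Let $S'(s_*)=0$. By uniqueness of solutions, $S$ is symmetric about $s_*$, and
$S''(s_*)\neq0$ because $S$ is not constant. As $S$ is even, $2s_*$ is a
period, and then $S_1\ne0$ forces $2s_*\in h\Zset$. Conversely, $S$ is
symmetric about each multiple of $h/2$.
\end{proof}

\end{document}
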